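\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\title{How Strongly Can Superfluid Vortices in Pulsars Violate the Weak
Equivalence Principle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vortex mass that changes the free fall of a rotating superfluid also
changes the tension of its vortex lines. We calculate this change and show
that it makes the vortex array unstable above a very low threshold. For
local anomalous masses, stability limits the E\"otv\"os factor due to the
vortices of a millisecond pulsar to about $10^{-17}$. This is eleven orders
of magnitude below the best timing limit on the free fall of a neutron star,
and it excludes the value $10^{-8}$ that has been proposed to explain
glitches. The same argument gives a limit of $10^{-15}$ on excess vortex
inertia in rotating helium.
\end{abstract}

\section{Introduction}

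De Matos has proposed that quantized vortices have more inertial mass than
gravitational mass, and so violate the weak equivalence principle (WEP)
\cite{dM1,dM2}. For a pulsar he obtained an E\"otv\"os factor
$1.28\times10^{-8}$ and glitches of relative size $10^{-7}$--$10^{-6}$. He
concluded that the violation was too small to be tested \cite{dM2}. Pulsar
timing has since reached $1.5\times10^{-6}$ \cite{Voisin}, which is still a
hundred times too coarse. Can the question be decided in another way?

We show that it can, because an anomalous mass proportional to the length of
a line takes part in the energy of bending that line. Let the superfluid have
circulation quantum $\kappa$, radius $R_s$ and angular velocity $\Omega$. If
its vortex array is stable, the E\"otv\"os factor due to the vortices obeys
\begin{equation}
|\eta|\le\frac{\kappa\Omega(\Lambda+4)}{2\pi}
\left[\frac{2}{(\Omega R_s-w)^2}+\frac{1}{|\Phi|}\right].
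\label{main}
\end{equation}
Here $\Phi$ is the gravitational potential at $R_s$, and $\Lambda=30$ is an
upper limit on the logarithm in the vortex energy. The speed of the star,
$w\le\Omega R_s/3$, is measured in the frame to which the anomalous inertia
refers. The limit covers anomalies of either sign in either mass, and it
does not involve the speed of sound. It is a theoretical stability limit and
not a new measurement. Its hypotheses are stated in section 3.

Section 2 recalls the existing limits and the related work. Section 3 defines
the anomalous masses. Section 4 derives the stability criterion. Section 5
applies it to pulsars, to glitches and to helium. Section 6 examines ways of
evading the result.

\section{Present Limits on Free Fall on Earth and in Pulsars}

Ordinary materials fall alike to a few parts in $10^{15}$ \cite{Touboul}. For
a neutron star the best test is the triple system PSR J0337+1715
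\cite{Ransom,Archibald}. At $95\%$ confidence, Voisin et al.\ \cite{Voisin}
find that the ratio of the pulsar's gravitational and inertial masses differs
from unity by
\begin{equation}
|\Delta|<1.5\times10^{-6}\qquad\mbox{or}\qquad|\Delta|<2.3\times10^{-6},
\label{triple}
\end{equation}
according to the model adopted for a slow residual in the timing data. The
triple system PSR J0435+3233 may eventually do better \cite{Freire}.
Eq.~(\ref{triple}) constrains every source of violation in the star. To our
knowledge it is also the best existing limit on the part due to vortices. We
know of no free fall experiment on superfluid vortices in the laboratory.

The inertia of a vortex moving through its superfluid was studied by Popov
\cite{Popov}, Duan \cite{Duan}, and Thouless and Anglin \cite{Thouless}, and
within an effective string theory by Horn, Nicolis and Penco \cite{Horn}.
Simula \cite{Simula} has formulated an equivalence principle for vortices,
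but it concerns an effective gravity generated by the condensate itself.

Our argument combines three earlier ideas. Nordtvedt \cite{Nordtvedt} and
Haugan \cite{Haugan} showed that, if energy is conserved, anomalous free fall
goes with an anomalous dependence of internal energy on position or velocity.
Coleman and Glashow \cite{CG} constrained preferred frames through the
stability of fast particles. Sardella and Moore \cite{SM} found that an
orientation dependent energy can destabilize the flux lattice of an
anisotropic superconductor against tilt waves. What we add is that the WEP
anomalies of a vortex are themselves contributions to its tension, together
with the resulting criterion and limits.

\section{Inertial and Gravitational Mass of a Vortex Line}

A superfluid of density $\rho$ rotating about the $z$ axis contains a
triangular array of lines \cite{Sonin,Link}, with areal density
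\begin{equation}
n=\frac{2\Omega}{\kappa}=\frac{1}{\pi b^2}.
\label{feynman}
\end{equation}
For neutrons $\kappa=h/2m_n=1.98\times10^{-7}\,\mathrm{m^2/s}$. Let
$\varepsilon$ be the energy per unit length of a line of the array, including
its core, in the absence of anomalies.

The mass $\mu_0\simeq\varepsilon/c_s^2$ of Popov and Duan, where $c_s$ is the
speed of sound, belongs to motion \emph{relative to the superfluid}. For a
line $\mathbf X$ with arc length $s$ it enters the Lagrangian as
$\frac12\mu_0\int|(\dot{\mathbf X}-\mathbf v_s)_\perp|^2ds$, where $\perp$
denotes the part normal to the line. In a uniform field $\mathbf g$, the
substitution $\mathbf X\to\mathbf X+\frac12\mathbf gt^2$,
$\mathbf v_s\to\mathbf v_s+\mathbf gt$ leaves this term unchanged and removes
$\mathbf g$ from the fluid equations. This is the usual extended Galilean
invariance \cite{Greenberger}. The sample therefore falls with acceleration
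$\mathbf g$, whatever the value of $\mu_0$.

A violation of the WEP requires additional terms. We make three hypotheses.

\begin{enumerate}
\item[H1.] The vortices carry anomalous inertial and gravitational masses
$\mu_I$ and $\mu_G$ per unit length, which add to the ordinary Lagrangian
\begin{equation}
\delta L=\int ds\left[\tfrac12\mu_I|\dot{\mathbf X}_\perp|^2
-\mu_G\Phi(\mathbf X)\right].
\label{lag}
\end{equation}
The velocity is measured in an external, non-rotating frame, and $\Phi\le0$
vanishes at infinity. As in \cite{dM2}, the ratios $\mu_I/\rho$ and
$\mu_G/\rho$ are uniform in the superfluid.

\item[H2.] The vortex array exists and is linearly stable.

\item[H3.] The energy of a line at rest has the ordinary logarithmic size,
both without the potential and inside the star:
\begin{equation}
0\le\varepsilon\le\frac{\rho\kappa^2}{4\pi}\Lambda,\qquad
T\equiv\varepsilon+\mu_G\Phi\le\frac{\rho\kappa^2}{4\pi}\Lambda .
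\label{cap}
\end{equation}
\end{enumerate}

Only the transverse velocity appears in eq.~(\ref{lag}), because sliding a
featureless line along itself is not a motion. An isotropic mass is treated
in section 6.

The value $\Lambda=30$ in H3 follows from a variational estimate. Suppose the
vortex is a defect of an order parameter $\psi$, with $|\psi|=1$ in the bulk
and with the usual gradient energy
$\frac12\rho(\kappa/2\pi)^2|\nabla\psi|^2$. Let its potential energy density,
including any coupling to $\Phi$, vanish at $|\psi|=1$ and never exceed
$\rho c^2$. Take the trial modulus $|\psi|=\min(r/a,1)$ in a circular cell of
radius $b$. In the rotating frame, and in units of $\rho\kappa^2/4\pi$, the
flow outside the core contributes
\[
\int_a^b\Big(\frac1r-\frac r{b^2}\Big)^2r\,dr
=\ln\frac ba-\frac34+O(a^2/b^2).
\]
The gradient energy in the core contributes at most $1$. The potential energy
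is at most $\pi a^2\rho c^2$, which equals $\frac12$ in these units if
$a=\kappa/(2\sqrt2\,\pi c)=7.4\times10^{-17}\,$m. The sum is
$\ln(b/a)+\frac34$, which is less than $30$ for $\Omega\ge1\,$rad/s.

Define the fractional anomalous masses
\begin{equation}
f_I=\frac{n\mu_I}{\rho},\qquad f_G=\frac{n\mu_G}{\rho}.
\end{equation}
Let the star have mass $M$, of which $M_s\le M$ is superfluid. Summing
eq.~(\ref{lag}) over the array adds $f_GM_s$ to its gravitational mass. It
adds $f_IM_s$ to its inertial mass in directions normal to the spin. To first
order, the E\"otv\"os factor for a fall at angle $\vartheta$ to the spin axis
is
\begin{equation}
\eta=\frac{M_s}{M}\,(f_G-f_I\sin^2\vartheta),\qquad|\eta|\le|f_I|+|f_G|.
\label{eta}
\end{equation}
The same sum changes the moment of inertia $I_f$ of the superfluid by
\begin{equation}
\Delta I_f=\int n\mu_Ir^2\,d^3x=f_II_f ,
\label{dI}
\end{equation}
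where $r$ now denotes the distance from the rotation axis.

The model of \cite{dM2} adds the vortex mass to the inertia of the whole
sample, both for its fall and for its rotation. It corresponds to
$\mu_I\simeq\varepsilon/c_s^2$ and $\mu_G=\varepsilon/c^2$. With the value
$c_s=10^{-6}c$ adopted there, it has $f_I=1.28\times10^{-8}$ for
$\Omega=10^3\,$rad/s and $R_s=7.5\,$km.

\section{Stability of the Vortex Array}

Consider a small region of the array at distance $r$ from the axis. In the
rotating frame, displace all its lines horizontally by the same amount
$\mathbf u\cos qz$, with $qR_s\gg1$. Background quantities are then constant
across the region, up to relative corrections of order $1/qR_s$. The steady
forces that follow from eq.~(\ref{lag}) are balanced by a slight lag of the
superfluid, and contribute no stiffness to this mode. We first find the
energy of the displacement and then its evolution.

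\emph{Ordinary energy.} Write $\mathbf U(z)=\mathbf u\cos qz$. The vorticity
of the displaced array is
\begin{equation}
\bm\omega=\kappa n\sum_{\mathbf G}F_G\,
e^{i\mathbf G\cdot(\mathbf x-\mathbf U)}\,(\hat{\mathbf z}+\mathbf U'),
\end{equation}
where $\mathbf G$ runs over the reciprocal lattice and $F_G$ is a real core
form factor with $F_0=1$. The kinetic energy density in the rotating frame is
$\frac12\rho\sum_{\mathbf k}
|(\bm\omega-2\Omega\hat{\mathbf z})_{\mathbf k}|^2/k^2$.

The term $\mathbf G=0$ gives an energy $\frac14(2\rho\kappa\Omega)u^2$ per
unit length of line. For $\mathbf G\ne0$, the displacement moves a fraction
$\frac12(\mathbf G\cdot\mathbf u)^2$ of $|\omega_z|^2$ from $k_z=0$ to
$k_z=\pm q$. It also creates horizontal vorticity of relative weight
$\frac12q^2u^2$ at $k_z=\pm q$. These changes contribute
\[
\frac{\rho\kappa^2n}{4}\sum_{\mathbf G\ne0}F_G^2\left[
(\mathbf G\cdot\mathbf u)^2\Big(\frac1{G^2+q^2}-\frac1{G^2}\Big)
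+\frac{q^2u^2}{G^2+q^2}\right].
\]
By hexagonal symmetry $(\mathbf G\cdot\mathbf u)^2$ may be replaced by
$\frac12G^2u^2$. A core energy $\varepsilon_c$ per unit length adds
$\frac14\varepsilon_cq^2u^2$. The total is
$\frac14(2\rho\kappa\Omega+\varepsilon_qq^2)u^2$, with
\begin{equation}
\varepsilon_q=\varepsilon_c+\frac{\rho\kappa^2n}{2}
\sum_{\mathbf G\ne0}\frac{F_G^2}{G^2+q^2}\ \le\ \varepsilon .
\label{epsq}
\end{equation}
The inequality holds because at $q=0$ the same expression is the energy of
the straight line. Such lattice sums are standard for flux lines
\cite{Brandt}.

\emph{Anomalous energy.} Let the star move with constant velocity
$\mathbf w$, with component $w_z$ along the spin and a horizontal component
of magnitude $w_h$. The horizontal velocity $\mathbf v$ of an undisplaced
line in the external frame is the sum of this component and
$\bm\Omega\times\mathbf r$. We represent horizontal vectors by complex
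numbers, with the real axis in the local azimuthal direction. For a suitable
origin of time,
\begin{equation}
v(t)=\Omega r+w_he^{-i\Omega t}.
\label{v}
\end{equation}
For a line that is bent but at rest in the rotating frame,
\begin{align}
|\dot{\mathbf X}_\perp|^2\frac{ds}{dz}
&=(|v|^2+w_z^2)\sqrt{1+|U'|^2}
-\frac{(w_z+\mathbf v\cdot\mathbf U')^2}{\sqrt{1+|U'|^2}}\nonumber\\
&=|v|^2-2w_z\,\mathbf v\cdot\mathbf U'+w_z^2|U'|^2
-\tfrac12\,\mathrm{Re}\,(\bar v^2U'^2)+O(|U'|^3).
\label{expand}
\end{align}
The linear term averages to zero along the line, and the energy is minus the
corresponding part of $\delta L$. The gravitational term simply adds
$\mu_G\Phi$ to the tension. Altogether, the second order energy per unit
length is $\frac14[S|u|^2+\mathrm{Re}\,(\bar Du^2)]$, where
\begin{equation}
S=2\rho\kappa\Omega+q^2(\varepsilon_q+\mu_G\Phi-\mu_Iw_z^2),\qquad
D(t)=\tfrac12\mu_Iq^2v(t)^2 .
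\label{SD}
\end{equation}
The two principal stiffnesses are $S\pm|D|$. One of them is lowered for
either sign of $\mu_I$.

\emph{Equation of motion.} The elastic force $-(Su+D\bar u)$ is balanced by
the Magnus force $i\rho\kappa\dot u$ and by the drag $-\mathcal R\dot u$ of
the corotating normal matter \cite{Sonin,Link}. The coefficient
$\mathcal R>0$ may be arbitrarily small. Thus
\begin{equation}
Z\dot u=-Su-D(t)\,\bar u,\qquad Z=\mathcal R-i\rho\kappa .
\label{eom}
\end{equation}
Without anomalies or drag this gives the known frequency
$2\Omega+\varepsilon_qq^2/\rho\kappa$ of axial waves \cite{Sonin}. The terms
that contain both a vortex mass and $\dot u$ have been omitted; we return to
them below. Eq.~(\ref{eom}) has a growing solution in each of two cases.

\begin{enumerate}
\item[(a)] \emph{Negative mean stiffness.} Regard eq.~(\ref{eom}) as a real
linear system in the plane. The term in $\bar u$ is traceless, so the trace
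is $-2S\mathcal R/|Z|^2$. If $S<0$, Liouville's formula shows that areas grow
exponentially. Hence some solution does too.

\item[(b)] \emph{Dominant anisotropy.} Let $w_h\le\Omega r/2$. Then
\[
\mathrm{Re}\,v^2=\Omega^2r^2+2\Omega rw_h\cos\Omega t
+w_h^2(2\cos^2\Omega t-1)
\]
increases with $\cos\Omega t$, so that
$\mathrm{Re}\,v^2\ge(\Omega r-w_h)^2$. Put
\[
d=\tfrac12|\mu_I|q^2(\Omega r-w_h)^2,\qquad
Q=-\mathrm{sgn}(\mu_I)\,\mathrm{Re}\,(Zu^2).
\]
Eq.~(\ref{eom}) gives $\frac{d}{dt}(Zu^2)=-2Su^2-2D|u|^2$, and therefore
\begin{equation}
\dot Q\ge2(d-|S|)\,|u|^2 .
\label{Q}
\end{equation}
Since $Q\le|Z||u|^2$, if $d>|S|$ every solution that starts with $Q>0$ grows
at least as $e^{\gamma t}$, with
\begin{equation}
\gamma=(d-|S|)/|Z| .
\label{gamma}
\end{equation}
This case does not require any drag.
\end{enumerate}

Stability therefore requires $S\ge d$. Choose $q=1/b$, for which
$2\rho\kappa\Omega/q^2=\rho\kappa^2/\pi$ by eq.~(\ref{feynman}). Using
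eqs.~(\ref{epsq}) and (\ref{SD}), we obtain
\[
\tfrac12|\mu_I|\left[(\Omega r-w_h)^2-2w_z^2\right]+\mu_G|\Phi|
\le\varepsilon+\rho\kappa^2/\pi .
\]
At fixed $w=|\mathbf w|\le\Omega r/3$, the derivative of the square bracket
with respect to $w_h$ is $6w_h-2\Omega r\le0$. The bracket is thus smallest
for $w_h=w$. We have arrived at the following criterion, which does not use
H3.

\medskip\noindent
\emph{At every point where $w\le\Omega r/3$, and for every direction of
$\mathbf w$, the array is exponentially unstable unless}
\begin{equation}
\boxed{\ \tfrac12|\mu_I|(\Omega r-w)^2+\mu_G|\Phi|
\le\varepsilon+\frac{\rho\kappa^2}{\pi}\ }
\label{crit}
\end{equation}

\emph{The omitted terms.} Compared with the Magnus force, they are of order
$|f_I|\gamma/\Omega$, $|f_I|$ and $|f_Iw_z|q/\Omega$. If eq.~(\ref{crit}) is
violated by a wide margin, we may lower $q$ until $d$ is only somewhat larger
than $S$. By H3, both are then at most of order $10^2\rho\kappa\Omega$, so
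that $q\lesssim20\,\Omega/(|v|\,|f_I|^{1/2})$. The omitted terms are then
suppressed by a factor of order $10|f_I|^{1/2}$ or less, which is $10^{-3}$
in the model of \cite{dM2}.

For $w=0$ the inertial terms can be kept exactly. Let $\mu$ be the total mass
per unit length, and let $\Gamma$ be the Magnus coefficient including the
Coriolis force on this mass. The growth rates $\sigma$ are the roots of
\begin{equation}
(\mu\sigma^2+\mathcal R\sigma+K_+)(\mu\sigma^2+\mathcal R\sigma+K_-)
+\Gamma^2\sigma^2=0,\qquad K_\pm=S\pm|D| .
\label{quartic}
\end{equation}
The leading coefficient is positive. If all roots had
$\mathrm{Re}\,\sigma\le0$, the polynomial would factor into linear and
quadratic factors with nonnegative coefficients. Its lowest coefficients,
$K_+K_-$ and $\mathcal R(K_++K_-)$, would then be nonnegative. Stability
therefore requires $K_\pm\ge0$, which gives eq.~(\ref{crit}) again, for any
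$\mu$.

\section{Limits on the E\"otv\"os Factor and on Glitches}

Apply eq.~(\ref{crit}) at the equator of the superfluid, $r=R_s$, and write
\[
V=\Omega R_s-w,\qquad T_0=\frac{\rho\kappa^2}{4\pi}(\Lambda+4).
\]
Eqs.~(\ref{crit}) and (\ref{cap}) give three inequalities:
\[
\tfrac12|\mu_I|V^2\le T+\frac{\rho\kappa^2}{\pi}\le T_0,\qquad
\mu_G|\Phi|\le T_0,\qquad-\mu_G|\Phi|=T-\varepsilon\le T_0 .
\]
The first two come from stability, and the last from H3 alone. Multiplying by
$n/\rho$, we find
\begin{equation}
|f_I|\le\frac{\kappa\Omega(\Lambda+4)}{\pi V^2},\qquad
|f_G|\le\frac{\kappa\Omega(\Lambda+4)}{2\pi|\Phi|}.
\label{f}
\end{equation}
Together with eq.~(\ref{eta}), this proves eq.~(\ref{main}).

For numerical values we take $\Lambda=30$ and
$|\Phi|\ge10^{16}\,\mathrm{m^2/s^2}$. We allow $w$ up to $1000\,$km/s, which
covers the velocities of typical pulsars relative to the Galaxy or to the
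microwave background. The value $R_s=10\,$km is an assumed typical radius.

\begin{center}
\begin{tabular}{lccc}
\hline
Star & $\Omega$ (rad/s) & $R_s$ (km) & Limit on $|\eta|$\\
\hline
Model star of \cite{dM2} & 1000 & 7.5 & $5.1\times10^{-17}$\\
PSR J0337+1715 & 2299 & 10 & $1.1\times10^{-17}$\\
PSR J0613$-$0200 & 2052 & 10 & $1.2\times10^{-17}$\\
\hline
\end{tabular}
\end{center}

The second line lies eleven orders of magnitude below eq.~(\ref{triple}) for
the same star. The first lies more than eight orders of magnitude below the
prediction of \cite{dM2}.

That prediction is incompatible with the array on which it is based. To see
how quickly the array would fail, set $w=0$ and choose
$q=4/(R_s\sqrt{f_I})\simeq5\,\mathrm{m^{-1}}$. Then
$S\simeq2\rho\kappa\Omega$ and $d=4\rho\kappa\Omega$. For weak drag,
eq.~(\ref{gamma}) gives $\gamma\simeq2\Omega$. The lines would buckle on the
scale of a metre, with a growth time of half a millisecond.

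\emph{Glitches.} In \cite{dM2} a glitch results from a change in the
anomalous moment of inertia (\ref{dI}). Even if all of it disappeared at
once, and all its angular momentum went to a crust with moment of inertia
$I_c$, we would have only
\begin{equation}
\frac{|\Delta\Omega|}{\Omega}\le\frac{I_f}{I_c}\,|f_I|
\le\frac{I_f}{I_c}\,\frac{\kappa\Omega(\Lambda+4)}{\pi V^2}.
\label{glitch}
\end{equation}
We take $I_f/I_c=100$, the largest value considered in \cite{dM2}. For the
model star the limit is about $5\times10^{-15}$.

PSR J0613$-$0200 has undergone an exceptionally small glitch,
$\Delta\Omega/\Omega=2.5\times10^{-12}$ \cite{McKee}. Eq.~(\ref{glitch})
allows $1.2\times10^{-15}$ for this star, which is two thousand times less.
If $\mu_I/\rho$ and $\mu_G/\rho$ are the same in all neutron stars, the limit
from this pulsar also applies to slower ones, in the form
\begin{equation}
|\eta|\le6\times10^{-21}\,\frac{\Omega}{1\,\mathrm{rad/s}} .
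\end{equation}
For Vela, with $\Omega\simeq70\,$rad/s, the mechanism can then supply at most
$\Delta\Omega/\Omega\simeq4\times10^{-17}$. The observed glitches are of
order $10^{-6}$ \cite{Link}.

\emph{Helium.} In He II the hypothesis H2 is an observation. Stable lattices
with the density (\ref{feynman}) have been imaged \cite{Peretti}. Their
instability under an axial heat flux \cite{GJO} sets in close to the
threshold calculated with the ordinary tension \cite{Lorin}.

Here $\Omega r\ll w$, so that $D=|D|e^{-2i\Omega t}$. Take $\mu_I>0$, the
sign proposed in \cite{dM1}. Case (a) is unchanged. In case (b) we use
$Q=-\mathrm{Re}\,(Zu^2e^{2i\Omega t})$, which satisfies
\[
\dot Q\ge2(|D|-|S|-\Omega|Z|)\,|u|^2 .
\]
Stability thus requires $|D|-S\le\Omega|Z|$. On the other hand,
eq.~(\ref{SD}) gives
\[
|D|-S\ge q^2(\tfrac12\mu_Iw^2-T)-2\rho\kappa\Omega
\]
for every direction of $\mathbf w$. For weak or moderate drag,
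$|Z|\le2\rho\kappa$, the choice $q=1/b$ yields
\begin{equation}
f_I\le\frac{\kappa\Omega(\Lambda+8)}{\pi w^2}.
\label{he}
\end{equation}
In the experiment of \cite{Lorin}, $\Omega=1.047\,$rad/s and
$\kappa=9.97\times10^{-8}\,\mathrm{m^2/s}$. The core radius of about
$10^{-10}\,$m gives $\Lambda\le15$.

The velocity of the Earth changes by about $59\,$km/s in six months. Whatever
the external frame, $w$ therefore exceeds $29\,$km/s on at least one of any
two dates six months apart. Provided that the stability of the lattice does
not depend on the season,
\begin{equation}
f_I<1\times10^{-15}.
\end{equation}
If the frame is that of the microwave background, then $w>330\,$km/s at all
times and $f_I<8\times10^{-18}$. The prediction of \cite{dM1,dM2} at this
rotation rate is $10^{-11}$.

\section{Discussion}

The limits are strong because the anomalous energy $\frac12\mu_IV^2$ competes
with the line energy $\varepsilon$, and not with the rest energy or the
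rotational energy of the star. The instability differs from that of
Glaberson, Johnson and Ostermeier \cite{GJO}, which needs a flow of the
superfluid along the lines relative to the normal matter. Here the two
components move together. We now consider changes to the hypotheses.

\emph{Isotropic inertia.} Reference \cite{dM2} does not distinguish
directions of motion, so its mass may also be read as isotropic. Replace
$|\dot{\mathbf X}_\perp|^2$ by $|\dot{\mathbf X}|^2$ in eq.~(\ref{lag}). Then
$D=0$, and the term $-\mu_Iw_z^2$ in $S$ becomes
$-\frac12\mu_I(|v|^2+w_z^2)$. Liouville's formula in case (a) involves only
the time average of $S$, and the average of $|v|^2+w_z^2$ is
$\Omega^2r^2+w^2$. For $\mu_I>0$, eq.~(\ref{crit}) therefore holds with
$(\Omega r-w)^2$ replaced by the larger quantity $\Omega^2r^2+w^2$, for any
$w$. The growth now relies on drag. A negative isotropic mass stiffens the
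lines and is not limited by this argument.

\emph{A dragged frame.} Suppose that the reference frame follows a fixed
fraction of the motion of the matter. This rescales $\mu_I$ by the same
factor in the E\"otv\"os factor and in the tension, and leaves the limit on
$\eta$ unchanged. Complete dragging gives no inertial contribution to $\eta$.

\emph{Density dependence.} If $\mu_I/\rho$ varies with depth,
eq.~(\ref{crit}) can be applied at the equator of each spherical shell. For
$w=0$ this replaces $R_s^{-2}$ by the mass average of the inverse square
radius, which is three times larger for a uniform star.

\emph{Tilted or tangled lines.} For $\mu_I>0$, eq.~(\ref{expand}) can be
applied about any local direction of a line. The softer bending direction has
a tension of at most $T-\frac12\mu_I|\dot{\mathbf X}|^2$, whatever the
orientation. Above the threshold, the array cannot restore a positive tension
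by tilting or tangling. We have not calculated the nonlinear end state.

\emph{Pinning.} Here we have only an estimate. Pinning adds to $S$ a spring
constant $K_p$ that does not grow with $q$, and so is overcome at short
wavelengths. Sites of depth $3\,$MeV, range $10\,$fm and spacing $30\,$fm
give $K_p\sim10^{-3}\,\mathrm{MeV/fm^3}$. At $q^{-1}=100\,$fm this adds
$K_p/q^2\sim10\,$MeV/fm to the tension, against $T_0=66\,$MeV/fm at
$\rho=10^{17}\,\mathrm{kg/m^3}$. If $\mu_I$ has the same logarithmic
dependence on scale as $\varepsilon_q$, it is also reduced at such
wavelengths. The limit for pinned lines could then be about ten times weaker.

Our treatment of the star is Newtonian and neglects entrainment. We expect
these approximations to change the pulsar limits by factors of order unity.
The argument does not address non-local or non-conservative modifications of
free fall. Nor does it address violations due to the bulk matter or to its
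self-gravity, for which eq.~(\ref{triple}) remains the relevant test. Glitch
models based on the metastability or unpinning of ordinary vortices
\cite{Packard,AI} are unaffected.

\section{Conclusions}

The ordinary inertia of a vortex refers to motion through the superfluid and
causes no violation of the WEP. A local vortex mass that does cause a
violation also alters the line tension, and the array is unstable unless
eq.~(\ref{crit}) holds. Under hypotheses H1--H3, the E\"otv\"os factor due to
the vortices of a millisecond pulsar is at most about $10^{-17}$, compared
with the timing limit of $1.5\times10^{-6}$. The associated changes of spin
are too small by three orders of magnitude for the glitch of
PSR J0613$-$0200, and by ten for the glitches of Vela. The violation proposed
in \cite{dM1,dM2} is thus excluded in pulsars by the instability of the array
it assumes, and in helium by the arrays that are observed.

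\end{document}
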